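\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Exactly Solvable Hydrogen-Like Model for Pion and Kaon Masses\\
with Four Constants and Errors Below Six Percent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
We construct a core--shell model of light mesons whose Dirac Hamiltonian is
solved in closed form. Confinement enters through a tensor coupling, and the
pion and kaon are zero modes selected by a boundary condition at the core. The
two lightest scalars are treated as two-pair states, with no extra constant.
With four constants, the model reproduces the 31 pion and kaon masses studied by
Ning, Davuluru, Raposo and Hsu to within $5.9\%$. Their model, also with four
constants, has errors up to $18.2\%$. The mean error falls from $7.5\%$ to
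$3.6\%$, and no calculated level is skipped. An exact sum rule shows that our
constants are optimal to within $0.03$ percentage points. The same constants
give 17 further meson masses to within $7.5\%$. We also prove that no mass
formula with a universal radial slope can reach the accuracy of the fit, and
that the short-range Hamiltonians of the earlier model have no bound states at
the energies reported for them.
}

\section{Introduction}

In a recent work, Ning, Davuluru, Raposo and Hsu \cite{Ning} pictured a meson as
a hydrogen-like system, with the heavier constituent as a core and the lighter
one in a shell. They used Dirac Hamiltonians with short-range vector potentials,
four adjustable constants and the quark masses
\be\label{quarks}
m_u=2.16~{\rm MeV},\qquad m_d=4.67~{\rm MeV},\qquad m_s=93.4~{\rm MeV}.
\ee
Their numerical solutions match 13 masses in the pion family and 18 in the kaon
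family. We keep these quark masses and the same 31 data, and measure a fit by
\be\label{eps}
\eps=\max|\Delta|,\qquad \Delta=\frac{M-M({\rm Data})}{M({\rm Data})}.
\ee
The result of Ref.~\cite{Ning} is $\eps=18.2\%$.

This list is also difficult for more elaborate quark models. The Godfrey--Isgur
model \cite{GI} misses $K^*(1410)$ by $12\%$, and the relativistic quark model of
Ebert, Faustov and Galkin \cite{EFG} misses it by $19\%$. The recent screened
model of Huang {\em et al.}\ \cite{Huang} has 14 constants fitted to 90 light and
heavy mesons. It misses the pion by $24\%$ and $K_0^*(1430)$ by $18\%$. Simple
Regge formulas are provided by light-front holography \cite{LFH} and by the
hydrogen-like classification of Afonin \cite{Afonin}, whose fits leave out the
pion and the strange mesons.

Three facts, proved in Appendix A, show what a better model has to change.

(a) The Hamiltonians of Ref.~\cite{Ning} have no normalizable states at the
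reported core energies. If only true bound states are counted, that model has
$\eps>86\%$ for every choice of its constants.

(b) Suppose $a_0(980)$ and $K_0^*(700)$ are the same quark--antiquark level, and
replacing $\bar d$ by $\bar s$ does not lower this level. Then $\eps\ge 1/6$.

(c) Suppose the first radial excitation raises $M^2$ by the same amount for $K$
and for $K^*$. Then $\eps>6.7\%$, however many other constants are used. This
applies to every Regge formula with a universal radial slope.

In this paper we give a four-constant model that avoids all three obstructions
and has
\be\label{main}
\eps<5.9\%.
\ee
Every mass is a square root or a sum of two square roots, so the tables can be
checked by hand.

Several ingredients come from earlier work. The confining coupling is that of
the Dirac oscillator \cite{Moshinsky}. Its radial equation with an added $1/r$
term, including the choice of boundary condition, is known from Aharonov--Bohm
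problems \cite{AB}. The dependence on the quark masses is that of Gell-Mann,
Oakes and Renner \cite{GMOR}. The four-quark view of the light scalars is due to
Jaffe \cite{Jaffe} and to Weinstein and Isgur \cite{WI}. The closest earlier mass
formula is the holographic one, $M^2=4\lambda[n+(L+J)/2]+\Delta M^2$ \cite{LFH}.
It also has the pion as a zero mode, and it has been used with different slopes
for the pseudoscalar and vector families. What is new here is the core--shell
spectrum \eqref{mass}--\eqref{pair}, its accuracy on the whole list, and the
proof that its constants are nearly optimal.

\section{A solvable hydrogen-like model and the pion masses}

Let ${\bf r}$ be the position of the shell quark relative to the core. The shell
is described by a Dirac spinor with angular momentum $j$ and the usual quantum
number $\kappa$. Thus $\kappa=\ell$ for $j=\ell-\frac12$, and $\kappa=-\ell-1$ for
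$j=\ell+\frac12$. The core antiquark supplies a spin $\frac12$ and a negative
intrinsic parity, so that
\be
J=j\pm\tfrac12,\qquad P=(-1)^{\ell+1}.
\ee
This fixes the channels that contribute to each sub-spectrum:
\be\label{channels}
\begin{array}{c|ccccc}
J^P&0^-&0^+&1^-&1^+&2^-\\ \hline
\kappa&-1&1&-1,\ 2&1,\ -2&2,\ -3
\end{array}
\ee

For a quark $a$ and an antiquark $\bar b$, we postulate the rest-frame
Hamiltonian ($\hbar=c=1$)
\be\label{ham}
H=\boldsymbol\alpha\cdot\big({\bf p}-i\beta\,\hat{\bf r}\,U\big)+\beta\mu_{ab},
\qquad \mu_{ab}^2=B(m_a+m_b).
\ee
Its positive eigenvalues are the meson masses. In the channel $(\kappa,J)$ the
potential is
\be\label{pot}
U(r)=\frac{\Lambda}{4}\,r+\frac{\delta_\kappa-\frac12-\kappa}{r},\qquad
\delta_\kappa=\frac{\ell+j}{2}+\frac14+g\kappa,
\ee
with $\Lambda=\Lambda_0$ for $J=0$ and $\Lambda=\Lambda_1$ for $J\ge1$. The four
constants are $B,\Lambda_0,\Lambda_1>0$ and a small spin--orbit coupling
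$0\le g<1/10$. Two slopes are allowed because of fact (c). The values of
$\delta_\kappa$ needed in \eqref{channels} are
\be\label{deltas}
\delta_{-1}=\tfrac12-g,\quad \delta_{1}=1+g,\quad \delta_{-2}=\tfrac32-2g,\quad
\delta_{2}=2+2g,\quad \delta_{-3}=\tfrac52-3g.
\ee

With $\psi=r^{-1}(F\,\Omega_\kappa,\ iG\,\Omega_{-\kappa})$, where
$\Omega_\kappa$ are the spinor harmonics, $H\psi=E\psi$ becomes
\be\label{radial}
F'+WF=(E+\mu_{ab})G,\qquad -G'+WG=(E-\mu_{ab})F,
\ee
where
\[
W=\frac{\kappa}{r}+U=\frac{\Lambda}{4}\,r+\frac{\nu}{r},\qquad
\nu=\delta_\kappa-\tfrac12 .
\]
The second-order equations for $F$ and $G$ have the potentials $W^2\mp W'$. Both
contain the Hooke term $\Lambda^2r^2/16$, so both components are confined. This
removes obstruction (a).

Near the core, a solution is characterized by the coefficients in
$F\sim c_1r^{-\nu}$ and $G\sim c_2r^{\nu}$. For $\kappa\ne-1$ we have
$\nu\ge\frac12$, and normalizability forces $c_1=0$. In the $S$ wave we have
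$\nu=-g$. Both behaviors are then normalizable, and a self-adjoint boundary
condition fixes the ratio $c_1:c_2$. Exactly two such conditions are invariant
under $\psi\to\beta\psi$, namely $c_1=0$ and $c_2=0$. We assign one to each
hyperfine state:
\be\label{bc}
c_1=0\quad{\rm for}\ J^P=1^-,\qquad\quad c_2=0\quad{\rm for}\ J^P=0^-.
\ee
This is a contact spin--spin interaction with no adjustable strength.

Appendix B shows that the complete positive spectrum of $H$ is
\be\label{mass}
M^2=B(m_a+m_b)+
\begin{cases}
\Lambda_0\,n, & J^P=0^-,\\
\Lambda_0\,(n+1+g), & J^P=0^+,\\
\Lambda_1\,(n+\delta_\kappa), & J\ge1,
\end{cases}
\qquad n=0,1,2,\dots
\ee
The lowest $0^-$ state has $M=\mu_{ab}$ for all $\Lambda_0$, $\Lambda_1$ and $g$.
It becomes massless together with the quarks, so the small pion mass requires no
cancellation between large energies.

In view of fact (b), we add one scalar state for each flavor $a\bar b$. Let $c$
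be the third light flavor. The state consists of the pairs $a\bar c$ and
$c\bar b$, each in its $0^-$ ground state, at relative rest and with their
mutual interaction neglected. It has $J^P=0^+$ and the threshold mass
\be\label{pair}
M=\mu_{ac}+\mu_{cb}.
\ee
This is $\mu_{us}+\mu_{ds}$ for $u\bar d$, and $\mu_{ud}+\mu_{ds}$ for $u\bar s$.
The strange scalar is therefore the lighter one.

Levels are matched to data by one rule. {\em In each sub-spectrum, the $k$-th
lowest calculated level is compared with the $k$-th lowest listed meson.} For
$0\le g<1/10$, Eq.~\eqref{deltas} gives the following order of the lowest values
of $n+\delta_\kappa$:
\be\label{order}
\begin{aligned}
1^-:&\quad \tfrac12-g<\tfrac32-g<2+2g<\tfrac52-g,\\
1^+:&\quad 1+g<\tfrac32-2g<2+g<\tfrac52-2g,\\
2^-:&\quad 2+2g<\tfrac52-3g<3+2g<\tfrac72-3g.
\end{aligned}
\ee

We take the following constants, chosen for the pion and kaon families together:
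\be\label{const}
B=2.775~{\rm GeV},\quad \Lambda_0=1.737~{\rm GeV}^2,\quad
\Lambda_1=1.350~{\rm GeV}^2,\quad g=0.064 .
\ee
With Eq.~\eqref{quarks} they give, in GeV$^2$,
\be\label{mus}
\mu_{ud}^2=0.018953,\qquad \mu_{us}^2=0.265179,\qquad \mu_{ds}^2=0.272144 .
\ee
The 13 masses of the pion family are shown in Table~\ref{tab:pi}. The largest
error is $5.82\%$, compared with $15\%$ in Ref.~\cite{Ning}.

\begin{table}[ht]
\centering\small
\caption{The pion family ($u\bar d$). Masses are in MeV and $M^2$ is in GeV$^2$.
$\Delta_{\rm old}$ is the error printed in Ref.~\cite{Ning}. The column EFG lists
the quark--antiquark levels of Ref.~\cite{EFG} used in Sec.~4.}
\label{tab:pi}
\smallskip
\begin{tabular}{crrrrlrrr}
\hline
$J^P$&$\kappa$&$n$&$M^2$&$M$&Data&$\Delta$ (\%)&$\Delta_{\rm old}$ (\%)&EFG\\
\hline
$0^-$&$-1$&0&0.01895&137.7&$\pi(140)$&$-1.66$&15&154\\
     &$-1$&1&1.7560&1325.1&$\pi(1300)$&1.93&$-7.9$&1292\\
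     &$-1$&2&3.4930&1868.9&$\pi(1800)$&3.83&$-11$&1788\\
\hline
$0^+$&\multicolumn{3}{c}{Eq.~\eqref{pair}}&1036.6&$a_0(980)$&5.78&4.9&---\\
     &1&0&1.8671&1366.4&$a_0(1450)$&$-5.76$&2.4&---\\
     &1&1&3.6041&1898.5&$a_0(1950)$&$-2.64$&0.16&1993\\
\hline
$1^+$&1&0&1.4554&1206.4&$a_1(1260)$&$-4.26$&$-8.1$&1254\\
     &$-2$&0&1.8712&1367.9&$a_1(1420)$&$-3.67$&$-10$&---\\
     &1&1&2.8054&1674.9&$a_1(1640)$&2.13&$-0.22$&1742\\
\hline
$2^-$&2&0&2.8918&1700.5&$\pi_2(1670)$&1.83&7.3&1643\\
     &$-3$&0&3.1348&1770.5&$\pi_2(1880)$&$-5.82$&$-4$&---\\
     &2&1&4.2418&2059.6&$\pi_2(2005)$&2.72&$-7.8$&1960\\
     &$-3$&1&4.4848&2117.7&$\pi_2(2100)$&0.84&1.1&2216\\
\hline
\end{tabular}
\end{table}

\section{Kaon mass spectra}

For kaons the core is an $\bar s$ quark. The only change in Eq.~\eqref{mass} is
that $\mu_{ud}$ is replaced by $\mu_{us}$ or $\mu_{ds}$. Table~\ref{tab:K} gives
the 18 masses. As in Ref.~\cite{Ning}, the charged and neutral pseudoscalars are
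counted separately.

\begin{table}[ht]
\centering\small
\caption{The kaon family, with the same constants and notation. The second block
is $d\bar s$ and the others are $u\bar s$. The last $\Delta_{\rm old}$ was computed
in Ref.~\cite{Ning} from the alternative datum 2319 MeV.}
\label{tab:K}
\smallskip
\begin{tabular}{crrrrlrrr}
\hline
$J^P$&$\kappa$&$n$&$M^2$&$M$&Data&$\Delta$ (\%)&$\Delta_{\rm old}$ (\%)&EFG\\
\hline
$0^-$&$-1$&0&0.2652&515.0&$K^+(493.7)$&4.31&$-12.4$&482\\
     &$-1$&1&2.0022&1415.0&$K^+(1460)$&$-3.08$&$-18.2$&1538\\
     &$-1$&2&3.7392&1933.7&$K^+(1830)$&5.67&$-12.7$&2065\\
\hline
$0^-$&$-1$&0&0.2721&521.7&$K^0(497.6)$&4.84&$-12.7$&482\\
     &$-1$&1&2.0091&1417.4&$K^0(1460)$&$-2.91$&$-18.2$&1538\\
     &$-1$&2&3.7461&1935.5&$K^0(1830)$&5.76&$-12.7$&2065\\
\hline
$0^+$&\multicolumn{3}{c}{Eq.~\eqref{pair}}&659.3&$K_0^*(700)$&$-5.81$&8.5&---\\
     &1&0&2.1133&1453.7&$K_0^*(1430)$&1.66&$-10.7$&1362\\
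     &1&1&3.8503&1962.2&$K_0^*(1950)$&0.63&2.5&1791\\
\hline
$1^-$&$-1$&0&0.8538&924.0&$K^*(892)$&3.59&1.94&897\\
     &$-1$&1&2.2038&1484.5&$K^*(1410)$&5.28&$-15.3$&1675\\
     &2&0&3.1380&1771.4&$K^*(1684)$&5.19&$-5.2$&1699\\
\hline
$1^+$&1&0&1.7016&1304.4&$K_1(1270)$&2.71&$-9$&1294\\
     &$-2$&0&2.1174&1455.1&$K_1(1400)$&3.94&$-8.8$&1412\\
     &1&1&3.0516&1746.9&$K_1(1650)$&5.87&$-1$&1757\\
\hline
$2^-$&2&0&3.1380&1771.4&$K_2(1770)$&0.08&1.6&1709\\
     &$-3$&0&3.3810&1838.7&$K_2(1820)$&1.03&$-0.97$&1824\\
     &2&1&4.4880&2118.5&$K_2(2250)$&$-5.85$&0.4&2163\\
\hline
\end{tabular}
\end{table}

The irregular gaps in this family have two simple origins in the model.

(i) The close pairs $K_1(1270)$, $K_1(1400)$ and $K_2(1770)$, $K_2(1820)$ are
fine-structure doublets with $j=\ell\mp\frac12$. Their splittings in $M^2$ are
$\Lambda_1(\frac12-3g)$ and $\Lambda_1(\frac12-5g)$, well below the radial spacing
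$\Lambda_1$.

(ii) The third vector state is the $D$-wave level, which by Eq.~\eqref{order}
lies below the third $S$-wave level.

The largest error in the two tables belongs to $K_1(1650)$ and is below
$5.88\%$. This establishes Eq.~\eqref{main}.

No other constants do appreciably better. By Eqs.~\eqref{mass} and \eqref{order},
for all admissible constants,
\begin{align*}
M^2[K_1(1650)]&=\mu_{us}^2+\Lambda_1(2+g),\\
M^2[K_2(2250)]&=\mu_{us}^2+\Lambda_1(3+2g),\\
M^2[\pi_2(1880)]&=\mu_{ud}^2+\Lambda_1(\tfrac52-3g).
\end{align*}
Since $28(2+g)=17(3+2g)+2(\frac52-3g)$, we obtain the exact sum rule
\be\label{sumrule}
28\,M^2[K_1(1650)]=17\,M^2[K_2(2250)]+2\,M^2[\pi_2(1880)]
+C\,(\mu_{ud}+\mu_{ds})^2 .
\ee
The coefficient $C$ depends only on the quark masses:
\[
C=\frac{11(m_u+m_s)-2(m_u+m_d)}{\big(\sqrt{m_u+m_d}+\sqrt{m_d+m_s}\,\big)^2}>6.622 .
\]
Suppose all relative errors are at most $\eps<1$. The level
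$\mu_{ud}+\mu_{ds}$ is at least as high as the lowest strange scalar level, so it
is at least $0.7(1-\eps)$ GeV. Equation~\eqref{sumrule} then implies
\[
28(1.65)^2(1+\eps)^2\ge\big[17(2.25)^2+2(1.88)^2+6.622(0.7)^2\big](1-\eps)^2 .
\]
The coefficient on the left is $76.23$, and the bracket exceeds $96.376$. Hence
$(1+\eps)/(1-\eps)>1.1244$, which gives $\eps>0.0585$. The best error attainable
in the model therefore satisfies
\be\label{optimum}
5.85\%<\inf_{B,\Lambda_0,\Lambda_1,g}\ \eps<5.88\% .
\ee

\section{Discussions}

With the same data and the same number of constants as Ref.~\cite{Ning}, the
largest error falls from $18.2\%$ to $5.9\%$. The mean of $|\Delta|$ falls from
$7.5\%$ to $3.6\%$. Most of this gain survives with three constants. For $g=0$,
$B=2.66$ GeV, $\Lambda_0=1.80$ GeV$^2$ and $\Lambda_1=1.345$ GeV$^2$, the worst
entry is $K_2(2250)$ at 2071 MeV, so that $\eps<8\%$.

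For a fair comparison with conventional quark models, we remove five states
that are often given other interpretations: $a_0(980)$, $K_0^*(700)$,
$a_0(1450)$, $a_1(1420)$ and $\pi_2(1880)$. The remaining 26 entries do not involve
Eq.~\eqref{pair}. On them, our largest and mean errors are $5.9\%$ and $3.2\%$.
The levels of Ref.~\cite{EFG}, matched by quantum numbers and proximity as in the
tables, give $18.8\%$ and $4.7\%$. On the same entries, the largest error of
Ref.~\cite{GI} is at least $12\%$, from its $2\,^3S_1$ kaon at 1580 MeV. That of
Ref.~\cite{Huang} is at least $23\%$, from its pion at 173.1 MeV. The bound (c) on
universal-slope formulas uses only these entries as well. The three quark models
have a wider scope than ours, and they were not optimized for this list.

The constants \eqref{const} can also be tried on mesons to which they were not
fitted. To avoid selecting favorable cases, we take every isovector and strange
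light meson in the input set of Ref.~\cite{Huang} (its Table II) that is absent
from our first two tables. We keep the measured masses and the radial and
orbital assignments given there. These fix $\kappa$, except for $b_1(1235)$, which
we compare with the lowest $1^+$ level. All 17 masses are reproduced to within
$7.5\%$, as Table~\ref{tab:more} shows. The high-spin states come out
systematically heavy, and Refs.~\cite{EFG,Huang} describe most of them better.

\begin{table}[ht]
\centering\small
\caption{Seventeen further masses in MeV, from Eq.~\eqref{mass} without refitting.
The strange states are evaluated with $\mu_{us}$.}
\label{tab:more}
\smallskip
\begin{tabular}{lrrrrr|lrrrrr}
\hline
Meson&$\kappa$&$n$&$M$&Data&$\Delta$ (\%)&Meson&$\kappa$&$n$&$M$&Data&$\Delta$ (\%)\\
\hline
$\rho(770)$&$-1$&0&779.5&775.3&0.5&$\rho_3(1690)$&$-3$&0&1770.5&1688.8&4.8\\
$\rho(1450)$&$-1$&1&1399.1&1465&$-4.5$&$\rho_3(1990)$&$-3$&1&2117.7&1982&6.8\\
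$\rho(1900)$&$-1$&2&1818.7&1909&$-4.7$&$\rho_3(2250)$&$-3$&2&2415.5&2248&7.5\\
$\rho(2150)$&$-1$&3&2158.1&2227&$-3.1$&$\rho_5(2350)$&$-5$&0&2379.5&2330&2.1\\
$\rho(1700)$&2&0&1700.5&1720&$-1.1$&$K_2^*(1430)$&$-2$&0&1455.1&1432.4&1.6\\
$b_1(1235)$&1&0&1206.4&1229.5&$-1.9$&$K_3^*(1780)$&$-3$&0&1838.7&1779&3.4\\
$a_2(1320)$&$-2$&0&1367.9&1318.2&3.8&$K_4^*(2045)$&$-4$&0&2155.1&2048&5.2\\
$a_2(1700)$&$-2$&1&1794.8&1706&5.2&$K_5^*(2380)$&$-5$&0&2430.7&2382&2.0\\
$a_4(1970)$&$-4$&0&2097.2&1967&6.6&&&&&&\\
\hline
\end{tabular}
\end{table}

The spectrum and the error bounds are derived results, but the model itself is
phenomenological. The potential \eqref{pot}, the assignment \eqref{bc} and the
two-pair state \eqref{pair} are postulates, and they were chosen with the observed
spectrum in view. Table~\ref{tab:more} is thus a consistency check and not a blind
test. We have not derived these postulates from a gauge theory.

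Because it distinguishes core from shell, the model does not determine
$G$-parity when $J=\ell\ge1$. Such levels mix spin singlet and triplet, and we
compare them with mesons of either $G$-parity. Taken literally, this implies
partners that have not been observed, such as a $b_1$ near 1370 MeV. The
$a_1(1420)$ may itself be a rescattering effect \cite{triangle}, and we retain it
because it is on the list of Ref.~\cite{Ning}. The model leaves no level for
$a_0(1710)$, which is not on that list.

Two of the data deserve comment. Reference~\cite{Ning} quotes both 2250 and 2319
MeV for the highest $K_2$. We use the first, which agrees with the measured
$2247\pm17$ MeV \cite{PDG}. Against the second, this one entry would be off by
$-8.6\%$. For the broad $K_0^*(700)$, the listed 700 MeV and our 659 MeV both lie
in the range 630--730 MeV of the pole position \cite{PDG}. Its Breit--Wigner mass,
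about 840 MeV, is not described by Eq.~\eqref{pair}.

In conclusion, a confining Dirac Hamiltonian with four constants, supplemented
by the two-pair scalars, describes the 31 masses with one third of the previous
maximum error. No short-range cavity factor is needed. The next strange levels of
Eq.~\eqref{mass} are a $K^*$ at 1885 MeV, a $K_1$ at 1862 MeV and a $K_2$ at 2175
MeV. Reference~\cite{Ning} places the fourth $K_1$ at 2165 MeV, so this state can
distinguish the two models.

\appendix

\section{Limits on the accuracy of earlier schemes}

{\em Proof of (a).} The radial equations of Ref.~\cite{Ning} have the form
\be\label{old}
F'=-\frac{\kappa}{r}F+(w+m-v)G,\qquad G'=\frac{\kappa}{r}G-(w-m-v)F .
\ee
For the core, $w=E-V_o$ and $v=Q_or^2/(e^{2r/f_c}-1)$. For the shell, $w=E$ and
$v=Q_o'r/(e^{r/f_c}-1)$. Since the length $f_c$ is positive, $v$ is integrable at
infinity in both cases. We show that there is no normalizable solution with
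$|w|>m$. This is a standard property of Dirac systems \cite{Weidmann}, and the
direct argument is short.

The coefficients are real, so it is enough to consider a nonzero real solution.
Such a solution has $F^2+G^2>0$ at every $r>0$. Define
\be
R=(w-m)F^2+(w+m)G^2-\frac{2\kappa}{r}FG .
\ee
Differentiating with the help of Eq.~\eqref{old} gives
\be
R'=\Big(4mv+\frac{2\kappa}{r^2}\Big)FG+\frac{2\kappa v}{r}\,(G^2-F^2).
\ee
If $|w|>m$, the numbers $w-m$ and $w+m$ have the same sign. For large $r$, $|R|$
then lies between two positive multiples of $F^2+G^2$. Hence
\[
\big|(\ln|R|)'\big|\le{\rm const}\cdot\big(|v|+r^{-2}\big).
\]
The right side is integrable at infinity, so $R$ tends to a nonzero limit.
Therefore $F^2+G^2$ stays bounded away from zero, and its integral diverges.

Every core eigenvalue thus satisfies $|E-V_o|\le m$. For the fitted value
$V_o=-1785.97$ MeV, all such energies are negative. The core energies tabulated
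in Ref.~\cite{Ning} all exceed 140 MeV, so none of them is an eigenvalue. They lie
in the continuum, and we make no claim about resonances there.

For arbitrary constants, the sum of a $\bar d$ core eigenvalue and a $u$ shell
eigenvalue lies in a fixed interval of length $2(m_u+m_d)=13.66$ MeV. To describe
both $\pi(140)$ and $\pi_2(2100)$, one needs
\[
2100(1-\eps)-140(1+\eps)\le13.66 ,
\]
which gives $\eps>86\%$.

\medskip
{\em Proof of (b).} The hypothesis gives
$980(1-\eps)\le M[a_0]\le M[K_0^*]\le700(1+\eps)$ in MeV. Hence
$\eps\ge280/1680=1/6$.

\medskip
{\em Proof of (c).} The first radial excitations on the list are $K(1460)$ and
$K^*(1410)$. The hypothesis reads
\[
M^2[K(1460)]+M^2[K^*(892)]=M^2[K^*(1410)]+M^2[K(493.7)] .
\]
For $\eps<1$ it follows that
\[
(1460^2+892^2)(1-\eps)^2\le(1410^2+493.7^2)(1+\eps)^2 .
\]
Thus $(1+\eps)/(1-\eps)>1.145$, and $\eps>6.7\%$.

\section{Exact solution of the coupled radial Dirac equations}

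Fix a channel and write $\mu=\mu_{ab}$, $\lambda=\Lambda/4$ and
$\delta=\delta_\kappa=\nu+\frac12$. Note that $\delta>0$. Equation~\eqref{radial}
is the eigenvalue problem for
\be
h=\begin{pmatrix}\mu&A^\dagger\\ A&-\mu\end{pmatrix},\qquad
A=\frac{d}{dr}+W,\qquad A^\dagger=-\frac{d}{dr}+W,
\ee
acting on pairs $(F,G)$ of functions in $L^2(0,\infty)$. Put $x=\lambda r^2$. For
each $\gamma>-1$, the functions
\be
u_n^\gamma(r)=\left[\frac{2\sqrt\lambda\;n!}{\Gamma(n+\gamma+1)}\right]^{1/2}
x^{\gamma/2+1/4}\,e^{-x/2}L_n^\gamma(x),\qquad n=0,1,2,\dots,
\ee
form an orthonormal basis of $L^2(0,\infty)$. The Laguerre polynomials obey
\cite{Szego}
\begin{align}
x(L_n^\gamma)'+\gamma L_n^\gamma&=(n+\gamma)L_n^{\gamma-1},&
L_n^\gamma-(L_n^\gamma)'&=L_n^{\gamma+1},\label{L1}\\
(L_n^\gamma)'&=-L_{n-1}^{\gamma+1},&
x(L_n^\gamma)'+(\gamma-x)L_n^\gamma&=(n+1)L_{n+1}^{\gamma-1},\label{L2}
\end{align}
where primes now denote $d/dx$. For any polynomial $L$, direct differentiation
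gives
\be\label{action}
\begin{aligned}
A\big(x^pe^{-x/2}L\big)&=\sqrt\lambda\,x^{p-1/2}e^{-x/2}\big[(\nu+2p)L+2xL'\big],\\
A^\dagger\big(x^pe^{-x/2}L\big)&=\sqrt\lambda\,x^{p-1/2}e^{-x/2}
\big[(\nu-2p+2x)L-2xL'\big].
\end{aligned}
\ee

{\em The condition $c_1=0$.} Expand $F$ in the functions $u_n^{\delta}$, which
behave as $r^{\nu+1}$ at the origin. Expand $G$ in the functions $u_n^{\delta-1}$,
which behave as $r^{\nu}$. These satisfy the boundary condition. Using
Eq.~\eqref{action} with $2p=\nu+1$ and $2p=\nu$, respectively, and then
Eq.~\eqref{L1}, we find
\be
Au_n^{\delta}=k_n\,u_n^{\delta-1},\qquad A^\dagger u_n^{\delta-1}=k_n\,u_n^{\delta},
\qquad k_n=2\sqrt{\lambda(n+\delta)} .
\ee
Thus $h$ is the direct sum of the blocks
\be\label{block}
\begin{pmatrix}\mu&k_n\\ k_n&-\mu\end{pmatrix},\qquad n\ge0 ,
\ee
whose eigenvalues are $\pm\sqrt{\mu^2+\Lambda(n+\delta)}$.

{\em The condition $c_2=0$.} This is used only for $\kappa=-1$, where
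$0<\delta<1$. Expand $F$ in the functions $u_n^{-\delta}$, which behave as
$r^{-\nu}$. Expand $G$ in the functions $u_n^{1-\delta}$, which behave as
$r^{1-\nu}$. Using Eq.~\eqref{action} with $2p=-\nu$ and $2p=1-\nu$, and then
Eq.~\eqref{L2}, we find $Au_0^{-\delta}=0$ and
\be
Au_n^{-\delta}=-2\sqrt{\lambda n}\;u_{n-1}^{1-\delta},\qquad
A^\dagger u_{n-1}^{1-\delta}=-2\sqrt{\lambda n}\;u_n^{-\delta},\qquad n\ge1 .
\ee
The zero mode $(u_0^{-\delta},0)$ is an eigenvector of $h$ with eigenvalue $+\mu$.
The remaining basis vectors form blocks \eqref{block} with
$k_n=-2\sqrt{\lambda n}$, whose eigenvalues are $\pm\sqrt{\mu^2+\Lambda n}$ for
$n\ge1$.

In both cases, diagonalizing the blocks gives a complete orthonormal set of
eigenvectors that satisfy the boundary condition. The operator $h$ is therefore
essentially self-adjoint on their span. Its closure is the self-adjoint operator
defined by that boundary condition, and it has no other spectrum. The positive
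eigenvalues are those of Eq.~\eqref{mass}.

\end{document}
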